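\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Unions in place of sums: \\ A strengthening of the Lopsided Lov\'{a}sz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lov\'{a}sz Local Lemma (LLL) shows that a family of bad-events can be avoided if the probabilities in each neighborhood have a small sum. This sum can greatly exceed the probability that anything in the neighborhood goes wrong, since overlapping events tend to occur together.

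We prove that, for events defined on independent variables, the sum can be replaced by the probability of the union. It suffices that the union of each neighborhood has probability at most $1/4$. If each event involves at most $k$ variables, it also suffices that each variable lies in some true bad-event with probability at most $(k-1)^{k-1}/k^k$. The latter constant is optimal for every $k \geq 2$. No bound is needed on the number of neighbors or on the sum of their probabilities. Both statements follow from a general lopsided criterion, which we derive from Reimer's butterfly lemma.

We also give a resampling algorithm for the new criterion. It runs in expected polynomial time for events of bounded size over bounded uniform domains. We apply the criterion to satisfiability, decision trees, discrepancy and hypergraph coloring. In the last case it can save a factor of order $\log k$ in the number of colors over the criteria of Shearer and of Harris.
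\end{abstract}

\section{Introduction}
We first recall the Lov\'{a}sz Local Lemma for independent variables, its lopsided form, and the known ways to go beyond them. This also fixes our notation. The new results are stated in Sections~\ref{contrib-sec} and~\ref{contrib-alg-sec}.

\subsection{The local lemma for independent variables}
Let $X = (X_1, \dots, X_n)$ have independent coordinates. Each has a finite domain, in which every value has positive probability. We write $P$ for the law of $X$, and call the possible values of $X$ \emph{configurations}. We are given a finite family $\cB$ of \emph{bad-events}, each determined by a nonempty set of variables. We seek a configuration on which all of them are false.

Let $N(B)$ consist of the bad-events which share a variable with $B$, including $B$ itself. A standard form of the LLL \cite{el} says that $\cB$ can be avoided if
\begin{equation}
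\label{sum1}
\forall B \in \cB \qquad \sum_{B' \in N(B)} P(B') \leq \frac14 .
\end{equation}
Now suppose that each bad-event involves at most $k \geq 2$ variables, and let $\cB(i)$ be the set of bad-events involving variable $i$. The cluster-expansion form of the LLL \cite{bfps, pegden} gives the sufficient condition
\begin{equation}
\label{sum2}
\forall i \qquad \sum_{B \in \cB(i)} P(B) \leq p_k, \qquad \text{where } p_k = \frac{(k-1)^{k-1}}{k^k} > \frac{1}{ek}.
\end{equation}
Under either condition, a good configuration can be found by the Moser--Tardos (MT) algorithm \cite{mt, pegden}, which repeatedly resamples the variables of a true bad-event.

\subsection{Lopsidependency}
An event is \emph{atomic} if it prescribes the values of some variables. We identify it with the set of pairs $(i,j)$ for which it demands $X_i = j$. Any bad-event is a union of atomic events on the same variables, so we can always pass to an atomic family. For atomic events, write $B \sim B'$ if they demand different values for some variable. The Lopsided LLL \cite{es} allows us, in (\ref{sum1}), to replace $N(B)$ by the smaller set
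$$
N^{\sim}(B) = \{ B \} \cup \{ B' \in \cB : B' \sim B \}.
$$
In other words, events which agree on their common variables can be treated as if they were independent.

\subsection{Shearer's criterion and beyond}
Shearer \cite{shearer} found the best criterion which uses only the dependency graph and the individual probabilities. Kolipaka and Szegedy \cite{ks} showed that the MT algorithm matches it. One can do better by using the variables themselves. Harris \cite{harris} showed that agreement between events is more helpful than independence, and obtained an ``orderability'' criterion which can be stronger than Shearer's; see also \cite{harris-comp}. He, Li, Liu, Wang and Xia \cite{hllwx} studied when Shearer's bound fails to be tight for a given event--variable graph. He, Li and Sun \cite{hls} gave a criterion which takes intersections of events into account. It pairs up dependent events by a matching, and subtracts $\delta^2/17$ from both probabilities in a pair whose intersection has probability at least $\delta$.

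These results lead to a basic question. How much can be gained when bad-events tend to occur together? The most one could hope for is that any number of simultaneous bad-events should cost no more than one. The sums in (\ref{sum1}) and (\ref{sum2}) would then be replaced by probabilities of unions.

\subsection{Our contributions: a union criterion}
\label{contrib-sec}
We show that this replacement is valid, with no loss in either constant.

\begin{theorem}
\label{nbhd-thm}
The family $\cB$ can be avoided if
$$
\forall B \in \cB \qquad P \Bigl( \bigcup_{B' \in N(B)} B' \Bigr) \leq \frac14 .
$$
If the bad-events are atomic, then $N(B)$ may be replaced by $N^{\sim}(B)$.
\end{theorem}

\begin{theorem}
\label{var-thm}
Suppose that each bad-event involves at most $k \geq 2$ variables, and that
$$
\forall i \qquad P \Bigl( \bigcup_{B \in \cB(i)} B \Bigr) \leq p_k .
$$
Then all bad-events are false with probability at least $(1 - 1/k)^n$. For every $k$, if $p_k$ is replaced by any larger number, then $\cB$ need not be avoidable.
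\end{theorem}

Thus, to prove that a solution exists, it is enough to show that a random configuration is likely to be correct around each single variable. This can be shown by any means, such as a concentration inequality or a threshold theorem. One need not count the ways in which the configuration might fail.

Both theorems are cases of a weighted criterion for atomic bad-events, in which the events may be grouped arbitrarily.

\begin{definition}
\label{class-def}
Let $\cC$ be a finite indexed family of subsets of $\cB$, called \emph{classes}, whose union is $\cB$. Let $\mu: \cC \rightarrow [0, \infty)$. For $\Gamma \subseteq \cC$, define
$$
\lambda(\Gamma) = \prod_{a \in \Gamma} (1 + \mu(a)).
$$
We say that $\Gamma$ \emph{shields} an atomic event $E$ if every bad-event $B \sim E$ belongs to a class in $\Gamma$.

For a class $a$ and $B \in a$, let $\Gamma(a,B)$ minimize $\lambda$ among the sets which contain $a$ and shield $B$. (The set $\cC$ is always a candidate.) For a configuration $x$, define
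$$
W_a(x) = \min \{ \lambda(\Gamma(a,B)) : \text{$B \in a$ is true on $x$} \},
$$
with $W_a(x) = 0$ if no member of $a$ is true on $x$.
\end{definition}

\begin{theorem}
\label{main-thm}
Suppose that $\bE [W_a(X)] \leq \mu(a)$ for every class $a$. Then all bad-events are false with probability at least $1/\lambda(\cC)$.
\end{theorem}

The proof combines the usual induction for the LLL with a form of the dual BKR inequality of Kahn, Saks and Smyth \cite{kss}, which rests on a lemma of Reimer \cite{reimer}. The same argument bounds the probability of a disjunction after conditioning on avoiding $\cB$ (Theorem~\ref{dist-thm}). Section~\ref{comparison-sec} compares these results with earlier work. Section~\ref{app-sec} has the following applications.

\begin{enumerate}
\item \textbf{Satisfiability.} A $k$-CNF formula is satisfiable if each literal lies in a falsified clause with probability at most $\frac{1}{e(k+1)}$, however often it occurs. For an unsatisfiable formula, a falsified clause can be found with at most $ekM$ queries on average, where $M$ is the expected number of variables in falsified clauses.

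\item \textbf{Hypergraph coloring.} A $k$-uniform hypergraph is $c$-colorable if, in a random $c$-coloring, each vertex lies in a monochromatic edge with probability at most $p_k$. This can save a factor of order $\log k$ in the number of colors.

\item \textbf{Discrepancy.} The discrepancy of a family of $k$-sparse unit vectors exceeds the largest Rademacher complexity of the vectors through a single coordinate by at most $O(\sqrt{\log k})$.
\end{enumerate}

\subsection{Our contributions: a resampling algorithm}
\label{contrib-alg-sec}
In Section~\ref{alg-sec} we construct a resampling step which undoes the conditioning on an entire union, while changing only the variables of one event. With a multiplicative slack $1+\epsilon$ in Theorem~\ref{main-thm}, a good configuration is reached after $O(\epsilon^{-1}(1 + \sum_a \mu(a)))$ such steps in expectation. This gives the following result.

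\begin{theorem}
\label{poly-thm}
Fix $k, q \geq 2$ and $p < p_k$. Suppose that each variable is uniform on at most $q$ values, that each bad-event is atomic and involves at most $k$ variables, and that $P(\bigcup_{B \in \cB(i)} B) \leq p$ for all $i$. Then a configuration avoiding $\cB$ can be found in expected polynomial time.
\end{theorem}

The resampling step is defined by a flow in a network which can be exponentially large. We do not obtain a polynomial-time algorithm when $k$ grows with the input.

\section{The union criterion}
\label{proof-sec}
The usual proof of the LLL bounds the probability that one bad-event occurs while certain others are avoided. To handle a union $B_1 \cup \dots \cup B_m$, one can add up the bounds for its members, which produces a sum. One can instead split the union into disjoint pieces $B_s \setminus (B_1 \cup \dots \cup B_{s-1})$. These pieces have the right total probability, but they may depend on a huge number of variables.

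Our plan is to use the probabilities of the disjoint pieces together with the neighborhoods of the original events. The next lemma justifies this. It holds for the sum over all pieces, although it can fail for an individual piece.

\subsection{A consequence of Reimer's lemma}
For $\sigma \in \{0,1\}^n$, let $\bar \sigma$ be obtained by flipping all coordinates. For $T \subseteq \{0,1\}^n$, let $\bar T = \{ \bar \sigma : \sigma \in T \}$. Given $S, T \subseteq \{0,1\}^n$, let $S \,\square\, T$ be the set of $\sigma$ for which there are disjoint $K, L \subseteq \{1, \dots, n\}$ with the following property: every vector agreeing with $\sigma$ on $K$ lies in $S$, and every vector agreeing with $\sigma$ on $L$ lies in $T$.

\begin{theorem}[Reimer \cite{reimer}]
\label{reimer-thm}
For all $S, T \subseteq \{0,1\}^n$, we have $| S \,\square\, T | \leq | S \cap \bar T |$.
\end{theorem}

This is the main step in Reimer's proof of the van den Berg--Kesten conjecture. It is stated in the above form in \cite[Proposition 1.3]{bj}.

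For an atomic event $B$ and configurations $y, z$, write $y \rightarrow_B z$ if for every $i$ either $z_i = y_i$ or $(i, z_i) \in B$. That is, $z$ is obtained from $y$ by setting some variables to the values demanded by $B$. For an event $A$, let
$$
A^B = \{ y : \text{$y \rightarrow_B z$ for some $z \in A$} \}.
$$
We will use the following observation several times.
\begin{equation}
\label{persist}
\text{If $y \rightarrow_B z$, and an atomic event $B' \not\sim B$ is true on $y$, then $B'$ is true on $z$.}
\end{equation}
Indeed, if $(i,j) \in B'$ and $z_i \neq y_i = j$, then $(i, z_i) \in B$ and so $B' \sim B$.

The next lemma is a variant of the dual BKR inequality \cite{kss}, and follows from Reimer's lemma by the standard two-copy argument. We give the proof, since we need variables to move only toward the values demanded by $B$.

\begin{lemma}
\label{key-lemma}
Let $U$ be the union of a family $\cE$ of atomic events. For each $x \in U$, choose some $\beta(x) \in \cE$ which is true on $x$. Let $w(B) = P(X \in U \text{ and } \beta(X) = B)$. Then every event $A$ satisfies
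$$
P(U \cap A) \leq \sum_{B \in \cE} w(B) P(A^B).
$$
\end{lemma}
\begin{proof}
Call a pair of configurations $(x,y)$ \emph{linked} if $x \in U$ and $y \in A^{\beta(x)}$. Let $Y$ be an independent copy of $X$. The right-hand side is the probability that $(X,Y)$ is linked.

For $\sigma \in \{0,1\}^n$, let $X^{\sigma}$ have $i$th coordinate $X_i$ if $\sigma_i = 0$, and $Y_i$ if $\sigma_i = 1$. For each fixed $\sigma$, the pair $(X^{\sigma}, X^{\bar \sigma})$ has the same law as $(X,Y)$. So it suffices to show that, for all values of $X$ and $Y$,
\begin{equation}
\label{count}
| \{ \sigma : X^{\sigma} \in U \cap A \} | \leq | \{ \sigma : \text{$(X^{\sigma}, X^{\bar \sigma})$ is linked} \} |.
\end{equation}
The lemma then follows by taking expectations and dividing by $2^n$.

Fix $X, Y$, and define
$$
S = \{ \sigma : X^{\sigma} \in U \}, \qquad T = \{ \sigma : X^{\bar \sigma} \notin A \}.
$$
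Suppose that $\sigma \in S$ and that $(X^{\sigma}, X^{\bar \sigma})$ is not linked. We claim that $\sigma \in S \,\square\, T$. Let $B = \beta(X^{\sigma})$, and let $K$ be the set of variables of $B$. If $\tau$ agrees with $\sigma$ on $K$, then $B$ is true on $X^{\tau}$, so $\tau \in S$. Now let $\tau$ agree with $\sigma$ outside $K$. Then $X^{\bar \tau}$ differs from $X^{\bar \sigma}$ only within $K$. Wherever it differs, it agrees with $X^{\sigma}$, and so has the value demanded by $B$. Thus $X^{\bar \sigma} \rightarrow_B X^{\bar \tau}$. Since the pair is not linked, we get $X^{\bar \tau} \notin A$, that is, $\tau \in T$. This proves the claim.

By the claim and Theorem~\ref{reimer-thm}, the right-hand side of (\ref{count}) is at least
$$
|S| - |S \,\square\, T| \geq |S| - |S \cap \bar T|.
$$
As $\bar T = \{ \sigma : X^{\sigma} \notin A \}$, the last expression is the left-hand side of (\ref{count}).
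\end{proof}

\subsection{Proof of the criterion}
\label{induction-sec}
For each class $a$, let $U_a$ be the union of its members. For $x \in U_a$, let $\beta_a(x)$ be an event attaining the minimum in the definition of $W_a(x)$. Let $w_a(B) = P(X \in U_a \text{ and } \beta_a(X) = B)$. Then
\begin{equation}
\label{expand}
\bE [W_a(X)] = \sum_{B \in a} w_a(B) \lambda(\Gamma(a,B)).
\end{equation}
For $R \subseteq \cC$, let $A_R$ be the event that every true bad-event belongs to a class in $R$, and let $Z(R) = P(A_R)$. So $Z(\cC) = 1$, while $Z(\emptyset)$ is the probability of avoiding $\cB$.

\begin{proposition}
\label{shield-prop}
If $\Gamma$ shields the atomic event $B$, then $(A_R)^B \subseteq A_{R \cup \Gamma}$.
\end{proposition}
\begin{proof}
Suppose that $y \rightarrow_B z$ with $z \in A_R$, and let $B'$ be a bad-event which is true on $y$. If $B' \sim B$, then $B'$ belongs to a class in $\Gamma$. Otherwise $B'$ is true on $z$ by (\ref{persist}), and so belongs to a class in $R$.
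\end{proof}

\begin{proposition}
\label{ratio-prop}
Under the hypothesis of Theorem~\ref{main-thm}, for all $R \subseteq \cC$ and $a \in \cC \setminus R$ we have
$$
Z(R \cup \{a\}) \leq (1 + \mu(a)) Z(R).
$$
\end{proposition}
\begin{proof}
We use downward induction on $|R|$. Let $R' = R \cup \{a\}$. If $a \in \Gamma$, then adding the remaining classes of $\Gamma$ to $R'$ one at a time gives
\begin{equation}
\label{ind}
Z(R' \cup \Gamma) \leq \frac{\lambda(\Gamma)}{1 + \mu(a)} Z(R')
\end{equation}
by the induction hypothesis. On $A_{R'} \setminus A_R$, some member of $a$ is true. Therefore
\begin{align*}
Z(R') - Z(R) &\leq P(U_a \cap A_{R'}) \\
&\leq \sum_{B \in a} w_a(B) \, Z(R' \cup \Gamma(a,B)) && \text{by Lemma~\ref{key-lemma} and Proposition~\ref{shield-prop}} \\
&\leq \frac{\bE[W_a(X)]}{1 + \mu(a)} Z(R') && \text{by (\ref{ind}) and (\ref{expand})} \\
&\leq \frac{\mu(a)}{1 + \mu(a)} Z(R').
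\end{align*}
Rearranging gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Repeated use of Proposition~\ref{ratio-prop} gives $Z(\Gamma) \leq \lambda(\Gamma) Z(\emptyset)$ for every $\Gamma \subseteq \cC$. Take $\Gamma = \cC$.
\end{proof}

To deduce the two symmetric theorems, split each bad-event into atomic events on the same variables. This preserves their hypotheses.

\begin{proof}[Proof of Theorem~\ref{nbhd-thm}]
Take one class $N^{\sim}(B)$ for each $B \in \cB$, and set $\mu = 1$ throughout. If $B \in a$, then the set $\{ a, N^{\sim}(B) \}$ shields $B$. Hence $W_a \leq 4$ on $U_a$, and $\bE[W_a(X)] \leq 4 P(U_a) \leq 1$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{var-thm}]
Take the $n$ classes $\cB(i)$, and set $\mu = 1/(k-1)$ throughout. An atomic event is shielded by the classes of its variables. If $B \in \cB(i)$, these include $\cB(i)$. So each class $a$ satisfies
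$$
\bE[W_a(X)] \leq \Bigl( \frac{k}{k-1} \Bigr)^k p_k = \frac{1}{k-1}.
$$
Finally, $1/\lambda(\cC) = (1 - 1/k)^n$.
\end{proof}

We can also control the \emph{LLL-distribution} \cite{hss}, namely the law of $X$ conditioned on avoiding $\cB$.

\begin{theorem}
\label{dist-thm}
Assume the hypothesis of Theorem~\ref{main-thm}. Let $U$ be a union of atomic events, each of which is shielded by some set $\Gamma$ with $\lambda(\Gamma) \leq \Lambda$. Then
$$
P(U \mid \text{all bad-events are false}) \leq \Lambda \, P(U).
$$
In the setting of Theorem~\ref{var-thm}, if each of these atomic events involves at most $\ell$ variables, then we may take $\Lambda = (k/(k-1))^{\ell}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{key-lemma} with $A = A_{\emptyset}$ and any choice of $\beta$. For each atomic event $E$ in the union, with shielding set $\Gamma$, we have $P(A^E) \leq Z(\Gamma) \leq \Lambda Z(\emptyset)$. The weights $w(E)$ add up to $P(U)$.
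\end{proof}

\subsection{Sharpness}
The following tree construction, of the type used by Shearer \cite{shearer}, completes the proof of Theorem~\ref{var-thm}. It shows that the stronger condition (\ref{sum2}) does not allow a larger constant either.

\begin{proposition}
\label{sharp-prop}
Let $k \geq 2$ and $p > p_k$. There is an unavoidable family of bad-events, each involving $k$ variables, such that $\sum_{B \in \cB(i)} P(B) \leq p$ for all $i$.
\end{proposition}
\begin{proof}
We use variables uniform on $[0,1)$. Only finitely many intervals will appear, so these can be replaced by finite variables. Choose $p' \in (p_k, p)$ and an integer $m \geq 1/(p - p')$. Let $s_0 = 0$ and, while $s_r < 1$, let
$$
s_{r+1} = \min \bigl( 1, \, p'/(1 - s_r)^{k-1} \bigr).
$$
Since $s(1-s)^{k-1} \leq p_k$ on $[0,1]$, we have $s_{r+1} \geq \min(1, s_r p'/p_k)$. Also $s_1 > 0$. So the sequence reaches $1$.

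We build instances $I_r$, each with a root variable which is at least $s_r$ in every configuration avoiding the bad-events. The sum of the probabilities will be at most $p'$ at the root, and at most $p$ at every other variable. The instance $I_0$ has one variable and no bad-events.

To build $I_{r+1}$, take a new root $v$ and cut $[0, s_{r+1})$ into $m$ equal intervals. For each interval $J$, take $k-1$ new copies of $I_r$, with roots $u_1, \dots, u_{k-1}$. Add the bad-event that $v \in J$ and $u_1, \dots, u_{k-1} \geq s_r$. Avoiding all bad-events now forces $v \geq s_{r+1}$. The sum at $v$ is $s_{r+1} (1 - s_r)^{k-1} \leq p'$, and the sum at each old root increases by at most $1/m$. When $s_r = 1$, the instance $I_r$ is unavoidable.
\end{proof}

As $k p_k \rightarrow 1/e$, the best constant in Theorem~\ref{nbhd-thm} lies between $1/4$ and $1/e$. We do not know its value.

\subsection{Comparison to other criteria}
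\label{comparison-sec}
If every class consists of one event, then Theorem~\ref{main-thm} is the Lopsided LLL, with condition
$$
\mu(B) \geq P(B) \prod_{B' \in N^{\sim}(B)} (1 + \mu(B')).
$$
The gain from taking unions appears when the members of a class overlap. If they are mutually exclusive, then the probability of their union equals the sum, and the criteria of Shearer and Harris may be better than ours. In the other direction, Proposition~\ref{gap-prop} gives instances where Theorem~\ref{var-thm} applies although the sum in (\ref{sum2}) is superexponential in $k$. Both earlier criteria fail on them.

Srinivasan's extension of the LLL \cite{srin} and the partial resampling framework \cite{hs} can treat events which depend on many variables. They bound the indicator of such an event by a nonnegative combination of simpler functions, and pay for the expectation of that combination. Our criterion requires no such bound.

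Two earlier results already involve probabilities of unions. First, Harris \cite{harris-dist} proved a bound like Theorem~\ref{dist-thm} for the output of the MT algorithm. There the bad-events must satisfy Shearer's criterion, and the union enters only the conclusion. He noted that the bounds known for the LLL-distribution were weaker.

Second, Kahn, Saks and Smyth \cite{kss} introduced the dual BKR inequality to prove a conjecture of Rudich. It states that if nearly all configurations satisfy \emph{exactly one} event from a family of atomic events, then the union of some neighborhood has probability bounded away from zero. Theorem~\ref{nbhd-thm} gives such a conclusion whenever every configuration satisfies \emph{at least one}.

\section{A resampling algorithm}
\label{alg-sec}
Resampling a true bad-event does not, in general, undo the conditioning on a union. For example, take $n$ fair bits, and let a class consist of all events demanding that some given $0.6n$ bits equal $1$. Conditioned on their union, there are typically about $0.6n$ ones. Resampling a true event leaves about $0.3n$ ones, which is even less likely under $P$ than the original event. We therefore need a different step.

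\subsection{The resampling step}
We keep the notation of Section~\ref{induction-sec}. The following construction is a resampling oracle in the spirit of Harvey and Vondr\'{a}k \cite{hv}, who also obtained oracles from correlation inequalities by duality.

\begin{proposition}
\label{flow-prop}
For each class $a$, there are numbers $f_a(x; y, B) \geq 0$, indexed by $x \in U_a$, configurations $y$, and $B \in a$, which vanish unless $y \rightarrow_B x$ and which satisfy
$$
\sum_{y, B} f_a(x; y, B) = P(x), \qquad \sum_{x} f_a(x; y, B) = P(y) \, w_a(B).
$$
\end{proposition}
\begin{proof}
Form a bipartite network. Each $x \in U_a$ has supply $P(x)$, and each pair $(y,B)$ has demand $P(y) w_a(B)$. Join $x$ to $(y,B)$ by an arc of unlimited capacity if $y \rightarrow_B x$. The total supply and total demand both equal $P(U_a)$. The neighbors of a set $A \subseteq U_a$ have total demand $\sum_B w_a(B) P(A^B)$, which is at least $P(A)$ by Lemma~\ref{key-lemma}. The max-flow min-cut theorem now gives the required flow.
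\end{proof}

To \emph{resample the class $a$} at $x \in U_a$, choose $(y,B)$ with probability $f_a(x;y,B)/P(x)$ and move to $y$. We call $B$ the \emph{label} of this step. Only variables of $B$ change, but $B$ need not be true on $x$. If $x$ has law $P(\cdot \mid U_a)$, then $y$ has law $P$ and is independent of the label.

The flow can be computed using only the variables which appear in $a$. Leaving all other variables unchanged extends it to a flow on the whole space.

\subsection{The algorithm}
Fix an order on the classes. The algorithm keeps a set $R$ of classes which remain to be checked.
\begin{enumerate}
\item[1.] Draw a configuration from $P$, and set $R = \cC$.
\item[2.] While $R$ is nonempty, let $a$ be its first class and do the following:
\begin{enumerate}
\item[2a.] If no member of $a$ is true, delete $a$ from $R$.
\item[2b.] Otherwise resample $a$, obtaining a label $B$, and replace $R$ by $R \cup \Gamma(a,B)$.
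\end{enumerate}
\end{enumerate}

We analyze it by summing over histories, as in \cite{ai, hv}.

\begin{theorem}
\label{alg-thm}
Let $0 < \epsilon \leq 1$, and suppose that $(1 + \epsilon) \bE[W_a(X)] \leq \mu(a)$ for every class $a$. Then the algorithm terminates with probability $1$, and its output avoids $\cB$. The probability that it performs at least $t$ resamplings is at most $\lambda(\cC) (1 + \epsilon)^{-t}$. In particular, the expected number of resamplings is $O(\epsilon^{-1} (1 + \sum_a \mu(a)))$.
\end{theorem}
\begin{proof}
We claim that the current configuration always lies in $A_R$. This holds initially, and step (2a) preserves it. Step (2b) moves from $x \in A_R$ to some $y$ with $y \rightarrow_B x$, so it preserves the claim by Proposition~\ref{shield-prop}. When $R$ becomes empty, all bad-events are therefore false.

A \emph{history} $h$ records, for some initial sequence of steps, which steps were deletions and what labels the other steps had. It determines the class treated at each step, and the resulting set $R(h)$. Let $r(h)$ be its number of resamplings. Let $w(h)$ be the product of $w_a(B)$ over these resamplings. We claim that, for every configuration $y$,
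\begin{equation}
\label{history}
\Pr( \text{the run begins with $h$, and is then at $y$} ) \leq w(h) P(y).
\end{equation}
This holds for the empty history. Appending a deletion can only decrease the left-hand side. If we append a resampling of $a$ with label $B$, then the new probability is at most
$$
\sum_{x \in U_a} w(h) P(x) \frac{f_a(x;y,B)}{P(x)} = w(h) w_a(B) P(y).
$$
This proves (\ref{history}). Summing over $y$, the run begins with $h$ with probability at most $w(h)$.

Define $\Phi(h) = w(h) (1 + \epsilon)^{r(h)} \lambda(R(h))$. Suppose that $a$ is the first class of $R(h)$. A deletion divides $\lambda(R(h))$ by $1 + \mu(a)$. A resampling with label $B$ multiplies it by at most $\lambda(\Gamma(a,B))/(1 + \mu(a))$, since $a$ lies in both $R(h)$ and $\Gamma(a,B)$. By (\ref{expand}), the one-step extensions $h'$ of $h$ satisfy
$$
\sum_{h'} \Phi(h') \leq \Phi(h) \, \frac{1 + (1 + \epsilon) \bE[W_a(X)]}{1 + \mu(a)} \leq \Phi(h).
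$$
Hence the sum of $\Phi$ over any finite prefix-free set of histories is at most its initial value $\lambda(\cC)$.

The histories which end with the $t$th resampling form such a set, since there can be at most $|\cC|$ consecutive deletions. Each has $\Phi(h) \geq w(h)(1+\epsilon)^t$. This gives the tail bound. The bound on the expectation follows from $\ln \lambda(\cC) \leq \sum_a \mu(a)$.
\end{proof}

\subsection{Running time for events of bounded size}
A class may involve many variables even when $k$ is fixed. We deal with this by replacing sunflowers with their kernels, using the argument of Erd\H{o}s and Rado \cite{er}.

\begin{proof}[Proof of Theorem~\ref{poly-thm}]
In this proof, containment of atomic events refers to their sets of pairs $(i,j)$. Let $t \geq 2$ be a constant to be chosen. A \emph{sunflower} with kernel $C$ is a collection of atomic events properly containing $C$, whose petals $B \setminus C$ involve pairwise disjoint sets of variables. While the current family has a sunflower with $t$ members and a nonempty kernel, replace these members by the kernel. Each replacement makes the family smaller, so this takes polynomial time. Any configuration avoiding the final family also avoids $\cB$.

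We first bound the degrees in the final family. For $0 \leq j < k$, let $g(j)$ be the largest number of its members which contain a given atomic event $C$ of size $k - j$. Then $g(0) \leq 1$. A maximal sunflower with kernel $C$ has fewer than $t$ petals, which together involve fewer than $tk$ variables. Every member properly containing $C$ involves one of these variables. So $g(j) \leq 1 + tkq \, g(j-1)$. It follows that each variable lies in at most $d = q(2tkq)^{k-1}$ members of the final family.

Next we bound the union probabilities. For each event $C$ which ever belongs to the family, let $\delta(C)$ be the probability, given that $C$ is true, that no original bad-event containing $C$ is true. Original bad-events have $\delta = 0$. Put $\eta = (1 - q^{-k})^t$. If $C$ replaced $B_1, \dots, B_t$, then their petals are independent given $C$, and each has probability at least $q^{-k}$. Thus
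$$
\delta(C) \leq \eta + \sum_{s=1}^t \delta(B_s).
$$
Downward induction on $|C|$ gives $\delta(C) \leq (t+1)^{k - |C|} \eta$. So, in the final family, the union of the events involving any given variable has probability at most
$$
p + d (t+1)^k \eta.
$$
The second term tends to $0$ as $t \rightarrow \infty$. Choose $t$ so that this bound is less than $p_k$.

With one class per variable and $\mu = 1/(k-1)$, Theorem~\ref{alg-thm} now applies with a constant $\epsilon$. Each class involves at most $dk$ variables, so its flow is found in a network of constant size. The algorithm performs $O(n)$ resamplings in expectation.
\end{proof}

\section{Applications}
\label{app-sec}

\subsection{Satisfiability and decision trees}
The local lemma is usually applied to $k$-SAT by bounding the number of occurrences of each variable. Gebauer, Szab\'{o} and Tardos \cite{gst} showed that $\frac{2^{k+1}}{e(k+1)}$ occurrences can be allowed, and that this is asymptotically tight. Harris \cite{harris} improved the lower-order terms. We do not improve these worst-case bounds. Instead, we give a condition which allows any number of occurrences.

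\begin{theorem}
Consider a CNF formula whose clauses are nonempty and have at most $k$ literals. Suppose that, under some product distribution, each literal lies in a falsified clause with probability at most $\frac{1}{e(k+1)}$. Then the formula is satisfiable.
\end{theorem}
\begin{proof}
Each clause gives an atomic bad-event. For each literal, form the class of clauses containing it, and set $\mu = 1/k$. A clause is shielded by the classes of the negations of its literals. So every class $a$ has $W_a \leq (1 + 1/k)^{k+1}$, and
$$
\bE[W_a(X)] \leq \frac{(1 + 1/k)^{k+1}}{e(k+1)} = \frac{(1 + 1/k)^k}{ek} < \frac1k.
$$
Now apply Theorem~\ref{main-thm}.
\end{proof}

Read in the other direction, our criterion finds an influential variable in every unsatisfiable formula. Querying such variables repeatedly gives an average-case decision tree for finding a falsified clause.

\begin{theorem}
Consider an unsatisfiable CNF formula with at most $k \geq 2$ literals per clause, and a product distribution on assignments. Let $M$ be the expected number of variables which occur in falsified clauses. Then there is a decision tree which always finds a falsified clause and makes at most $ekM$ queries in expectation.
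\end{theorem}
\begin{proof}
Suppose that the answers so far falsify no clause. The restricted formula is unsatisfiable and has no empty clause. By Theorem~\ref{var-thm}, some unqueried variable occurs in a falsified clause with conditional probability greater than $p_k$. Query this variable and continue.

Let $Q$ be the number of queries, and let $Q'$ be the number of queried variables which occur in clauses falsified by the full assignment. Summing over the steps gives $\bE[Q'] \geq p_k \bE[Q]$. Since $\bE[Q'] \leq M$, we obtain $\bE[Q] \leq M/p_k \leq ekM$.
\end{proof}

\subsection{Hypergraph coloring}
We wish to color a $k$-uniform hypergraph with $c$ colors so that no edge is monochromatic. Condition (\ref{sum2}) allows vertex degrees up to $p_k c^{k-1}$, and the criterion of \cite{harris} raises this by a factor $c/(c-1)$. Theorem~\ref{var-thm} replaces the degree by a probability.

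\begin{corollary}
\label{color-cor}
Let $H$ be a $k$-uniform hypergraph. Let $S$ contain each vertex independently with probability $1/c$. Suppose that, for each vertex $v$, the probability that $S \cup \{v\}$ contains an edge through $v$ is at most $p_k$. Then $H$ is $c$-colorable.
\end{corollary}
\begin{proof}
This is the probability that $v$ lies in a monochromatic edge under a uniformly random coloring.
\end{proof}

To see the size of the gain, take edge-disjoint $\Delta$-regular graphs $G_1, \dots, G_{k-1}$ on a common vertex set. We want a coloring in which no vertex has a neighbor of its own color in every $G_j$. Equivalently, we want to color the hypergraph $H$ whose edges are the sets $\{v, u_1, \dots, u_{k-1}\}$ with $u_j$ adjacent to $v$ in $G_j$. We say that such an edge is \emph{centered} at $v$.

\begin{proposition}
\label{gap-prop}
Fix $\epsilon \in (0,1)$, and let $k$ be sufficiently large. Then $H$ is $c$-colorable whenever
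$$
c \geq 1 + \frac{\Delta}{(1 - \epsilon) \ln k}.
$$
On the other hand, let $2 \leq c \leq \Delta/2$, color uniformly, and take one atomic bad-event for each edge and color. Then both Shearer's criterion for the graph $\sim$ and the criterion of \cite{harris} fail.
\end{proposition}
\begin{proof}
For the first statement, a given color appears on a given set of $\Delta$ vertices with probability
$$
1 - (1 - 1/c)^{\Delta} \leq 1 - e^{-\Delta/(c-1)} \leq \theta, \qquad \text{where } \theta = 1 - k^{\epsilon - 1}.
$$
Fix a vertex $u$. Its neighborhoods in the graphs $G_j$ are disjoint, so some edge centered at $u$ is monochromatic with probability at most $\theta^{k-1}$. There are $(k-1)\Delta$ other possible centers $v$ for an edge through $u$. For each of them, some such edge is monochromatic with probability at most $\theta^{k-2}/c$. In total, $u$ lies in a monochromatic edge with probability at most
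$$
(1 + k \ln k) \exp \bigl( -(k-2) k^{\epsilon - 1} \bigr).
$$
This is less than $p_k$ for large $k$, so Corollary~\ref{color-cor} applies.

For the second statement, consider the bad-events for the edges centered at one vertex. There are $\Delta^{k-1}$ of each color, each with probability $c^{-k}$. Under $\sim$ they form a complete $c$-partite graph. Put $\gamma = \Delta^{k-1} c^{-k}$, so that $\gamma \geq 2/c$. Shearer's criterion requires $\sum_I \prod_{B \in I} (-P(B))$ to be positive, where $I$ ranges over the independent sets of this subgraph. But this sum is
$$
1 - c \bigl( 1 - (1 - c^{-k})^{\Delta^{k-1}} \bigr) \leq 1 - c (1 - e^{-2/c}) < 0.
$$

The criterion of \cite{harris} requires finite weights satisfying at least $\mu(B) \geq P(B) (1 + \sum_{B' \sim B} \mu(B'))$. Let $m$ be the total weight of the events under consideration. Summing over them gives $m \geq \gamma (c + (c-1) m) > m$, which is impossible.
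\end{proof}

Nor does it help to merge all events with a common center and use the ordinary dependency graph. For $c \leq \Delta/2$, each merged event has probability at least $(1 - e^{-2})^{k-1}$, and more than $\Delta$ of them share each variable. For large $\Delta$, these form a clique of total probability greater than $1$.

\subsection{Discrepancy of sparse vectors}
Let $\mathcal V \subseteq \mathbf R^n$ be a finite set of vectors, each with Euclidean norm at most $1$ and with at most $k \geq 2$ nonzero entries. If at most $d$ of them are nonzero in any one coordinate, then the LLL gives signs $x \in \{-1,1\}^n$ with $|\langle v, x \rangle| = O(\sqrt{\log (kd)})$ for all $v \in \mathcal V$. We can replace the dependence on $d$ by the Rademacher complexity of the vectors through one coordinate. For $X$ uniform on $\{-1,1\}^n$, define
$$
F_i(x) = \max_{v \in \mathcal V: \, v_i \neq 0} |\langle v, x \rangle|, \qquad \rho = \max_i \bE[F_i(X)],
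$$
where an empty maximum is $0$.

\begin{theorem}
There is $x \in \{-1,1\}^n$ such that $|\langle v, x \rangle| \leq \rho + \sqrt{8 \ln (ek)}$ for all $v \in \mathcal V$.
\end{theorem}
\begin{proof}
Put $s = \sqrt{8 \ln (ek)}$. For each nonzero $v \in \mathcal V$, take the bad-event $|\langle v, X \rangle| > \rho + s$. It involves at most $k$ variables. The union of the bad-events involving $i$ is the event $F_i(X) > \rho + s$.

Every convex $1$-Lipschitz function $F$ of independent variables in $[-1,1]$ satisfies $P(F > \bE[F] + s) \leq e^{-s^2/8}$; see \cite[Theorem 6.10]{blm}. Each $F_i$ is such a function. So each union has probability at most $\frac{1}{ek}$, and Theorem~\ref{var-thm} applies.
\end{proof}

We always have $\rho \leq \sqrt{2 \ln (2d)}$, which recovers the usual bound. But $\rho$ can be small for arbitrarily large $d$. For instance, if the vectors through each coordinate lie in the convex hull of $m$ unit vectors, which need not be sparse, then $\rho \leq \sqrt{2 \ln (2m)}$.

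\end{document}
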